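# The number of real bitangents of a real plane curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every degree $d$ we construct real plane curves with only $O(d^2\log d)$ non-real bitangents. The best previous bound was about $d^3/6$, for even $d$ only. We also determine the minimal number of real bitangents in odd degree, and show that for large $d$ every even number between these two bounds occurs.

## 1. Introduction

A plane curve is *generic* if it is non-singular and its dual curve has only nodes and cusps. A generic curve of degree $d$ has
$$T(d)=\tfrac12\,d(d-2)(d^2-9)$$
bitangents. For a generic real curve $C$, let $t(C)$ be the number of real ones. This number is even, because $T(d)$ is. Blomme, Brugallé and Garay [BBG, Problem 1.1] ask which values it takes.

### Previous results

For **even** $d$, the following are proved in [BBG].

* A signed count of the real bitangents equals $2(p-n)(p-n-1)+d(d-2)/2$, where $p$ and $n$ are the numbers of even and odd ovals. Hence $t(C)\ge d(d-2)/2$.
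* There are curves with $t(C)\ge T(d)-d(d-2)(d-4)/6$, and a sextic with $t(C)=318$.

To my knowledge these are the best bounds so far. Odd degrees are left open in [BBG, §5]. Blomme [Bl] later extended the Fabricius-Bjerre formula [FB] to a signed count in every degree, which depends on an auxiliary line. He bounds it below by $(d-a)(d-a-2)/2$, where $a$ is the number of real points of $C$ on that line.

### New results

Put
$$\mu(d)=\begin{cases} d(d-2)/2 & d\text{ even},\\ (d+1)(d-3)/2 & d \text{ odd},\end{cases}$$
and let $N(C)$ be the number of unordered pairs of non-nested ovals of $C$.

**Theorem A.**

1. For every $d\ge 6$ there is a generic real curve of degree $d$ with
$$t(C)\ \ge\ T(d)-\tfrac72\,d^2\log_2 d .$$
2. Every generic real curve of degree $d\ge4$ satisfies $t(C)\ge \mu(d)+4N(C)$. The minimum of $t(C)$ in degree $d$ is exactly $\mu(d)$.
3. For $d\ge 200$, every even integer between $\mu(d)$ and $T(d)-\frac72d^2\log_2d$ equals $t(C)$ for some generic real curve $C$ of degree $d$.

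So the problem is settled for all but $O(d^2\log d)$ of the roughly $d^4/4$ candidate values. I do not decide whether $T(d)$ itself is attained for $d\geq5$, and I do not improve the value 318 for sextics.

The lower bound comes from counting bitangents component by component. Let $p$ be a point of an oval that is not a flex. Put $\eta(p)=+1$ if the tangent at $p$ lies locally outside the oval, and $\eta(p)=-1$ otherwise. For ovals $O,O'$, possibly equal, let $\sigma(O,O')$ be the sum of $\eta(p)\eta(q)$ over the bitangents touching at $p\in O$ and $q\in O'$. Write $i(\cdot)$ for the number of real flexes.

**Theorem B.** For a generic real curve of any degree $d\geq 3$:

1. $\sigma(O,O)=i(O)/2$ for every oval $O$.
2. For distinct ovals, $\sigma(O,O')$ is $0$ if they are nested and $4$ if they are not.
3. If $d$ is odd, at least $(i(J)-3)/2$ bitangents have both points of contact on the pseudoline $J$.

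Parts 1 and 2 are identities of Fabricius-Bjerre type. They split the signed count of [BBG] into separately valid identities (see §2.3). For anti-convex curves, part 3 follows from a formula of Thorbergsson and Umehara [TU]. Here $J$ is arbitrary.

We use two classical facts about real curves.

* *Klein's formula* [Kl, Vi]: $i(C)+2t_0(C)=d(d-2)$, where $t_0$ counts the real bitangents with non-real points of contact.
* *Möbius' theorem* (see [TU]): a smooth pseudoline has at least three flexes.

Our construction starts from the perturbation of a multiple conic studied in [BBG], where the technique is traced to Chevallier. The new idea is to iterate it. The resulting recursion resembles the one Christopher and Lloyd [CL] use for limit cycles.

## 2. Lower bounds

### 2.1. Ovals: proof of Theorem B(1) and B(2)

We use the Radon transform for integration with respect to the compactly supported Euler characteristic [Vi, Sch]. For an oval $O$ bounding the open disc $\Delta$, put $\psi_O=2\cdot\mathbf 1_\Delta+\mathbf 1_O$. Then $\int\psi_O=2$. For a real line $L$, put $\widehat\psi_O(L)=\int_L\psi_O$.

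No line lies in $\Delta$, so $L\cap\Delta$ is a union of open intervals. Each contributes $-2$ to $\widehat\psi_O(L)$. Charging $-1$ to each of its ends gives
$$\widehat\psi_O(L)=\sum\eta(p),$$
where $p$ runs over the non-flex points of $O$ with tangent $L$.

Two distinct points lie on one line, and the lines through one point form a circle. Fubini's theorem therefore gives
$$\int\widehat\psi_O\,\widehat\psi_{O'}=\int\psi_O\int\psi_{O'}-\int\psi_O\psi_{O'}=4-\int\psi_O\psi_{O'}. \tag{1}$$
The last integral is $0$ for distinct non-nested ovals, and $4$ for nested or equal ovals.

If $O\ne O'$, the left side of (1) is $\sigma(O,O')$. If $O=O'$, expand the square of $\sum\eta(p)$. The terms $\eta(p)^2$ integrate to $\chi_c(O\smallsetminus\{\text{flexes}\})=-i(O)$, and the cross terms integrate to $2\sigma(O,O)$. ∎

### 2.2. The pseudoline: proof of Theorem B(3)

Parametrize $J$ by a regular curve $\gamma:\mathbb R\to S^2$ with $\gamma(p+1)=-\gamma(p)$, and let $\ell_p$ be the tangent line at $\gamma(p)$. The flexes are the zeros of $\kappa=\det(\gamma,\gamma',\gamma'')$, and these zeros are simple. Let $i=i(J)$, and let $t_J$ be the number of bitangents in question.

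Consider the strip $S=\{(p,q):p\le q\le p+1\}$, with *bottom* $q=p$ and *top* $q=p+1$. The map $\tau(p,q)=(q,p+1)$ preserves $S$ and induces an involution of the annulus $S/\tau^2$. Put
$$f(p,q)=\det(\gamma(p),\gamma'(p),\gamma(q)),$$
and let $\Lambda$ be the closure of the zero set of $f$ in the interior of $S$. An interior point lies on $\Lambda$ if $\gamma(q)\in\ell_p$, and on $\tau\Lambda$ if $\gamma(p)\in\ell_q$. It lies on both exactly when $\ell_p=\ell_q$. The annulus contains $2t_J$ such *bitangent points*.

**Step 1: the shape of $\Lambda$.** At an interior point of $\Lambda$ we have $\gamma(q)=c\,\gamma(p)+c'\gamma'(p)$, with $c'\neq0$ because $J$ is embedded. The derivative $f_q$ vanishes there exactly at the bitangent points. At those points $f_p=-c'\kappa(p)\ne0$ by genericity. So $\Lambda$ is smooth, and $p$ is a local coordinate on it away from the bitangent points.

Near the diagonal,
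$$\frac{f(p,q)}{(q-p)^2}=\tfrac12\kappa(p)+\tfrac16\kappa'(p)(q-p)+O\big((q-p)^2\big).$$
The zero set of this function crosses the diagonal exactly at the points $(a,a)$ with $\kappa(a)=0$. It is smooth there, with tangent $q-a=-2(p-a)$. Also $f(p,q+1)=-f(p,q)$. Hence each flex gives one bottom endpoint, from which $\Lambda$ enters $S$ with $p$ decreasing, and one top endpoint, from which it enters with $p$ increasing.

In the annulus, $\Lambda$ therefore consists of $i$ disjoint arcs and possibly some circles. Call an arc *clean* if it contains no bitangent point. If $r$ arcs are clean, then $i\le 2t_J+r$. It remains to prove $r\le3$.

**Step 2: clean arcs.** On a clean arc, $p$ is strictly monotone. By the behaviour at the endpoints, a lift of the arc to $S$ is a graph
$$q=\alpha(p),\quad b\le p\le a,\qquad\text{with}\quad \alpha(a)=a,\quad \alpha(b)=b+1 .$$
The $r$ clean arcs and their images under $\tau$ have pairwise disjoint interiors, and each joins the two boundary circles. These $2r$ arcs are thus cyclically ordered, and each has at most two neighbours.

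**Claim.** If $\alpha\neq\beta$ are clean arcs, then $\alpha$ and $\tau\beta$ are neighbours.

The claim gives $r-1\le2$, as required. Applying $\tau$ shows that it is symmetric in $\alpha$ and $\beta$.

**Step 3: proof of the claim.** Lift $\alpha$ and $\beta$ to graphs over $[b,a]$ and $[b',a']$. The arc $\tau\beta$ has its bottom endpoint at $p=b'+1$ and its top endpoint at $p=a'$.

Suppose that no integer translate of $[b',a']$ meets $[b,a]$. Then we can choose the lifts with $a'<b<a<b'+1$. The endpoints of $\alpha$ and $\tau\beta$ now come in opposite orders on the bottom and on the top. So these arcs cross, contradicting the cleanness of $\alpha$.

We may therefore choose lifts whose intervals meet. The lifts are disjoint, so after exchanging $\alpha$ and $\beta$ if necessary we have $b'<b\le a'<a$.

If $b=a'$, then $\alpha$ and $\tau\beta$ share their top endpoint. No other arc ends there, so they are neighbours.

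If $b<a'$, then $p\le\beta(p)<\alpha(p)\le p+1$ on $[b,a']$, and the two outer inequalities are never both equalities. So
$$g(p)=(\beta(p),\alpha(p)),\qquad b\le p\le a',$$
is a path in the interior of $S$. Its endpoints are
$$g(a')=(a',\alpha(a'))\in\alpha,\qquad g(b)=(\beta(b),b+1)\in\tau\beta .$$
For $b<p<a'$, the line through $\gamma(\beta(p))$ and $\gamma(\alpha(p))$ is $\ell_p$. Since both arcs are clean, this line is transverse to $J$ at both points. Hence $g(p)\notin\Lambda\cup\tau\Lambda$. The path joins $\alpha$ to $\tau\beta$ without meeting any other arc, so they are neighbours. ∎

### 2.3. Consequences

Theorem B and Klein's formula give the inequality in Theorem A(2):
$$t(C)\ \ge\ t_0(C)+\tfrac12\big(i(C)-3\cdot\mathbf 1_{d\text{ odd}}\big)+4N(C)=\mu(d)+4N(C).$$

For even $d$, put $\pi(O)=1$ for even ovals and $\pi(O)=-1$ for odd ones. The sign of [BBG] is $\pi(O)\pi(O')\eta(p)\eta(q)$, and it is $+1$ for non-real points of contact. By Theorem B, their signed count is
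$$\frac{d(d-2)}2+4\sum_{\text{non-nested}}\pi(O)\pi(O').$$
The sum over all pairs of ovals is $\frac12((p-n)^2-p-n)$, and the sum over nested pairs is $-n$. This recovers their formula. Our bound removes the cancellation in it. For the Gudkov sextic $\langle5\sqcup1\langle5\rangle\rangle$, it gives $212$ in place of $12$.

## 3. Perturbation lemmas

We identify a form with the curve it defines. On a non-singular curve of degree $d$, let $m_p$ be the order of contact with the tangent at $p$. Plücker's formula with multiplicities reads
$$T(d)=\sum_p\binom{m_p-2}2+\sum_{\{p,q\}}(m_p-1)(m_q-1), \tag{2}$$
where the second sum is over pairs of distinct points with the same tangent.

Indeed, the genus formula shows that the dual curve has total $\delta$-invariant $T(d)+3d(d-2)$. Its branch at $p$ has multiplicity $m_p-1$ and $\delta$-invariant $\binom{m_p-1}{2}$. Distinct branches have distinct tangents, and $\sum(m_p-2)=3d(d-2)$.

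By (2), a non-singular curve with $T(d)$ distinct lines, each tangent at two distinct points, is generic.

An *ordinary pair* of a curve is a pair of distinct smooth non-flex points with the same tangent. It corresponds to a transverse crossing of two smooth branches of the dual curve, so it persists uniquely under small perturbations. Under real perturbations, real (that is, conjugation-invariant) pairs stay real and non-real pairs stay non-real. On a generic curve, ordinary pairs correspond bijectively to bitangents.

Call two real forms *connected* if they are joined by a path of real forms without real singular points.

**Lemma 1.** Let $F_0,F_1$ be connected generic real forms of degree $d\ge11$. Every even integer between $t(F_0)$ and $t(F_1)$ is attained by a generic real curve of degree $d$.

*Proof.* Define the *excess* of a line as $d$ minus the number of its distinct intersection points with the curve. A non-singular curve is generic exactly when all excesses are at most $2$. Consider the complex forms of the following three kinds:

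* forms with two singular points;
* non-singular forms with a line of excess at least $4$;
* non-singular forms with two lines of excess $3$.

Each such form vanishes on a finite scheme of some length $l\le12$ that moves in a family of dimension $l-2$. In the first case the length and dimension are $6$ and $4$. In the second they are $4+j$ and $2+j$, using $j\le4$ points of contact. In the third they are $6+j$ and $4+j$, with $j\le6$. A scheme of length at most $d+1$ imposes independent conditions on forms of degree $d$. So these forms lie in an algebraic set of codimension at least $2$.

We can therefore join $F_0$ to $F_1$ by a polygonal path with generic vertices that avoids this set and the forms with real singular points. Non-real singular points come in pairs, so every curve on the path is non-singular. Finitely many are non-generic, and each of these has exactly one line of excess $3$.

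That line has contact type $(4)$, $(3,2)$ or $(2,2,2)$, so it contributes at most $3$ to (2). Hence at least $T(d)-3$ ordinary pairs persist through the non-generic curve, and $t$ jumps by at most $3$. Being even, it jumps by at most $2$. ∎

**Lemma 2.** Let $H,G\in\mathbb R[x,y]$. Suppose that $H$ has a node with real branches at the origin, with quadratic part $h$, and that $h(1,0)\,G(0,0)>0$. Let $y=\lambda+m(\lambda,\delta)x$ be a real analytic family of lines with $m(0,0)=0$. For small $\delta>0$, there are two small real values of $\lambda$ for which the line is simply tangent to $H+\delta G=0$ at a real point near the origin.

*Proof.* The restriction of $H+\delta G$ to the line has a unique critical point near $x=0$, and it is non-degenerate. Its critical value $V(\lambda,\delta)$ is analytic, with
$$V(\lambda,0)=\frac{\det h}{h(1,0)}\lambda^2+O(\lambda^3),\qquad V_\delta(0,0)=G(0,0).$$
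Since $\det h<0$, the function $V(\cdot,\delta)$ has two small real zeros. ∎

## 4. Doubling the degree

### 4.1. Folds and depth

Call a real form $B(X,Y,Z)$ of degree $k\ge2$ *admissible* if its complex curve is non-singular, misses $[0:1:0]$, and is transverse to the line $Z=0$. Call it *split* if in addition its $k$ points on $Z=0$ are real. Write $B(x,y)=B(x,y,1)$.

The projection $x$ has degree $k$ on an admissible curve. It is unramified over $\infty$ and has $k(k-1)$ critical points, counted with multiplicity. Call $B$ *simple* if there are $k(k-1)$ distinct critical values. The critical points are then called *folds*. A fold is real exactly when its critical value is real.

At a fold $(x_0,y_0)$, the polynomial $B(x_0,\cdot)$ has the double root $y_0$ and $k-2$ simple roots. The *depth* of a real fold is the number of these simple roots that are **not** in $(-\infty,y_0)$. Put
$$D(B)=\text{the sum of the depths of the real folds},\qquad \nu(B)=\text{the number of non-real folds}.$$

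A *family* is a path $(B_\theta)_{0\le\theta\le1}$ of admissible forms with $B_0$ and $B_1$ simple. It is split if every $B_\theta$ is split. By compactness, the large and small constants below can be chosen independently of $\theta$.

### 4.2. The construction

Put
$$Q=X_1^2-X_0X_2,\qquad \Phi=M(X_2-5X_1+6X_0)(X_2-9X_1+20X_0).$$
Parametrize the conic $Q=0$ by $[1:s:s^2]$. On it, $\Phi$ restricts to
$$\phi(s)=M(s-2)(s-3)(s-4)(s-5).$$

Let $B$ be admissible, and let $\rho$ exceed the moduli of its critical values. Choose $M$ so large that, for $|u|\le\rho$, the equation $\phi(s)=u$ has one simple solution within $1/4$ of each of $2,3,4,5$. These solutions are real exactly when $u$ is real. For small $\varepsilon>0$, define the form of degree $2k$
$$B^\sharp=B(\varepsilon\Phi,\ Q,\ \varepsilon X_0^2).$$

Its curve is isomorphic to
$$\Gamma_\varepsilon=\{Q=\varepsilon W,\ \ B(\Phi,W,X_0^2)=0\}\subset\mathbb P(1,1,1,2).$$
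These equations also make sense at $\varepsilon=0$. They exclude the singular point of $\mathbb P(1,1,1,2)$, because $B(0,1,0)\neq0$. In the chart $X_0=1$ we write $(s,v,w)=(X_1,X_2,W)$, so that
$$\varepsilon w=s^2-v .$$

The curve $\Gamma_0$ is the pull-back $B(\phi(s),w)=0$. It is a smooth complete intersection, because $\phi$ and $x|_B$ have no common critical value in $\mathbb P^1$. Hence $\Gamma_\varepsilon$ is a smooth family near $\varepsilon=0$. In particular, $B^\sharp$ is non-singular and lies close to the conic. We record two properties of the map $s:\Gamma_0\to\mathbb P^1$.

* If $B$ is simple, this map has $R=4k(k-1)$ folds $(s_j,w_j)$, with the $s_j$ distinct. Each critical fibre of $B$ is reproduced four times, and reality is preserved.
* If $B$ is split, each fibre over $[-1,1]\cup\{\infty\}$ consists of $k$ distinct real points. Indeed $|\phi|>\rho$ there, and the fibres of $B$ over real $|x|>\rho$ have as many real points as the fibre at infinity.

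The next lemma is the description of bitangents in [BBG, §3.2]. We give a short proof, whose equations we need again in §6.

**Lemma 3.** Let $B$ be simple. For small $\varepsilon>0$, the curve $B^\sharp$ is generic, and its bitangents are the following.

(I) There is one for each pair of folds $(s_j,w_j)$, $(s_l,w_l)$, touching near these two points. It is real exactly when $\{s_j,s_l\}$ is conjugation-invariant.

(II) There are two for each fold $(s_j,w_j)$ and each other point $(s_j,w')$ of its fibre, touching near these two points. They are real if $s_j$ and $w'$ are real and $w'<w_j$. Otherwise both are non-real.

In particular, if $\nu(B)=0$, then $B^\sharp$ has exactly $8D(B)$ non-real bitangents.

*Proof.* Near the $j$-th fold, $\Gamma_\varepsilon$ is a graph $s=\xi_j(w,\varepsilon)$, where
$$\xi_j(w,0)=s_j+c_j(w-w_j)^2+\cdots,\qquad c_j\ne0.$$

(I) The line $v=(a+b)s-ab$ has equation $\varepsilon w=(s-a)(s-b)$. It is tangent to this graph when
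$$H_j=\partial_wH_j=0,\qquad\text{where } H_j=(\xi_j-a)(\xi_j-b)-\varepsilon w. \tag{3}$$
At $\varepsilon=0$ and $b\ne s_j$, the system (3) has the solution $(a,w)=(s_j,w_j)$. It is non-degenerate in the unknowns $(a,w)$ and does not depend on $b$. Impose (3) for both $j$ and $l$. The implicit function theorem gives a unique bitangent with $(a,b)$ near $(s_j,s_l)$ and contact points near the two folds. The reality statement follows from uniqueness.

(II) Write $\varepsilon=\zeta^2$, and consider the lines
$$\varepsilon w=(s-s_j-\zeta A)^2+\varepsilon E .$$
Near the fold, put $w=w_j+\zeta U$. The functions
$$\Xi=(\xi_j-s_j)/\zeta=O(\zeta),\qquad \Xi_1=(\partial_w\xi_j)/\zeta=2c_jU+O(\zeta)$$
are holomorphic in $(\zeta,U)$. Near $(s_j,w')$ the curve is a graph $w=\omega(s,\varepsilon)$, and there we put $s=s_j+\zeta S$. The tangency conditions at the two points are
$$(\Xi-A)^2+E=w_j+\zeta U,\qquad 2(\Xi-A)\,\Xi_1=1,$$
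$$(S-A)^2+E=\omega,\qquad 2(S-A)=\zeta\,\partial_s\omega .$$
At $\zeta=0$ they have the two non-degenerate solutions
$$E=w',\qquad S=A=\pm\sqrt{w_j-w'},\qquad U=-1/(4c_jA).$$
These extend uniquely to small $\zeta$. The resulting line is real exactly when $s_j$ and the limit of $(A,E)$ are real, which is the stated condition.

All the lines found are distinct, since they have different limits or different limits of $(A,E)$. Their number is $\binom R2+2(k-2)R=T(2k)$. By (2), the curve is generic and the list is complete. ∎

To iterate the construction, we view $B^\sharp$ in the coordinates
$$[X:Y:Z]=[X_0+X_2:-X_0:X_1].$$

**Lemma 4.** If $B$ is split, then $B^\sharp$ is split for small $\varepsilon>0$. If $B$ is also simple, then so is $B^\sharp$, and
$$\nu(B^\sharp)=4\nu(B),\qquad D(B^\sharp)\le4D(B)+3k(k-1).$$

*Proof.* The point $[X:Y:Z]=[0:1:0]$ is off the conic. The line $Z=0$ meets the conic transversally at $s=0$ and $s=\infty$, over which $\Gamma_0$ has $2k$ distinct real points. So $B^\sharp$ is split.

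On $\Gamma_\varepsilon$ we have
$$x=s+\frac{1-\varepsilon w}{s},\qquad y=-\frac1s. \tag{4}$$
On $\Gamma_0$, the function $x=s+1/s$ has only non-degenerate critical points. They are the $R$ folds of $s$ and the $2k$ real points over $s=\pm1$. These deform to the critical points of $x$ on $\Gamma_\varepsilon$, with reality preserved.

*The $R$ old folds.* The map $s\mapsto s+1/s$ is injective on $|s|>1$. So their critical values are distinct and stay away from $\pm2$.

Take a real one, with critical value $x_0\approx s_j+1/s_j$. Its fibre has $k$ simple points near $s=1/s_j$. They are real because $1/s_j\in[-1,1]$, and they lie below the fold by (4).

The remaining $k-2$ simple points deform those of $\Gamma_0$ over $s_j$, with reality preserved. On this fibre $\varepsilon w=s^2-x_0s+1$, which is increasing in $s$ near $s_j$. Since $y$ is also increasing in $s$, the real points are ordered in the same way by $y$ and by $w$. So the depth is unchanged, and the old folds contribute $4D(B)$.

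*The $2k$ new folds.* Near $s=1$, the curve $\Gamma_\varepsilon$ consists of $k$ real sheets $w=\omega_l(s,\varepsilon)$ with distinct values. By (4), $x$ restricts on them to strictly convex functions of $s$, which we can number so that
$$x_1(s)<\dots<x_k(s).$$
Each has one minimum near $s=1$, and the minimal values are distinct. The fibre through one of these folds has two points on every other sheet.

Let $l<l'$. The fibre through the fold of sheet $l'$ meets sheet $l$ in two real points, one on each side of the fold. They contribute $1$ to its depth. Sheet $l'$ contributes at most $2$ to the depth of the fold of sheet $l$. So the folds near $s=1$ have total depth at most $3\binom k2$. The same holds near $s=-1$, with concave functions. ∎

## 5. The recursion

**Lemma 5.** Given a split family $(B_\theta)$ of degree $k$, there is a split family $(B^+_\theta)$ of degree $k+1$ such that, for $\theta=0,1$,
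$$\nu(B_\theta^+)=\nu(B_\theta),\qquad D(B_\theta^+)=D(B_\theta)+k(k-1).$$

*Proof.* Let $m_1>\dots>m_k$ be the asymptotic slopes of $B_\theta$, and fix $m$ larger than $m_1$ for all $\theta$. Put $L=y-mx+K$ with $K$ large. The line $L=0$ is close to the line at infinity. It therefore meets $B_\theta$ transversally in $k$ real points, with distinct abscissae asymptotic to $K/(m-m_l)$. These points are the nodes of $LB_\theta$, and no branch at a node is vertical.

Let $G_\theta(x)$ be the polynomial of degree less than $k$ whose value at each node is the sign of $\partial_y^2(LB_\theta)$ there. It depends continuously on $\theta$. For small $\delta>0$, the curve
$$B_\theta^+=LB_\theta+\delta G_\theta$$
is non-singular and split.

Let $\theta\in\{0,1\}$. The old folds persist. The real ones keep their depths, because the line passes below them.

By Lemma 2, applied to the vertical lines, each node produces two real folds with different abscissae. The other points on the vertical line through the $l$-th node are real, and $l-1$ of them lie above it. So the new folds have total depth $2\sum_l(l-1)=k(k-1)$.

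We have found $k(k-1)+2k=(k+1)k$ distinct critical values. Hence $B_\theta^+$ is simple and has no other folds. ∎

**Proposition 6.** For every $k\ge3$ there is a split family of degree $k$ with
$$\nu(B_1)=0,\qquad D(B_1)\le\tfrac74k^2\log_2(k/2),\qquad \nu(B_0)>k^2/18 .$$

*Proof.* For $k=3$, take
$$y^3-3(x^2+c)\,y+2x(5x-6),$$
with $c$ running from a small negative value to a small positive value. The points at infinity are real and distinct. Up to a constant, the discriminant in $y$ is $(x^2+c)^3-x^2(5x-6)^2$. At $c=0$ it equals
$$x^2(x-1)(x-2)(x-3)(x+6).$$
So only the origin could be singular, and there the $x$-derivative is $-12$. Hence the curves are non-singular for small $|c|$.

The double root of the discriminant splits into two roots $x\approx\pm c^{3/2}/6$. Thus $\nu(B_0)=2$ and $\nu(B_1)=0$. At a fold $(x_0,y_0)$, the third root is $-2y_0$, and $y_0^3=x_0(5x_0-6)$. So the depth is $1$ if $0<x_0<6/5$ and $0$ otherwise. This gives $D(B_1)=2$.

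Write $D_k$ and $\nu_k$ for $D(B_1)$ and $\nu(B_0)$ in degree $k$. Lemma 5 gives families with $D_4=8$, $D_5=20$ and $\nu_4=\nu_5=2$. So the proposition holds for $k\le5$.

For $k\ge6$, put $m=\lfloor k/2\rfloor$. Apply Lemma 4 to the family of degree $m$, and then Lemma 5 if $k$ is odd. The condition $\nu(B_1)=0$ is preserved, and
$$D_k\le4D_m+3m(m-1)+2m(2m-1)\le 4D_m+7m^2 .$$
By induction, $D_k\le7m^2\log_2m\le\frac74k^2\log_2(k/2)$.

Also $\nu_k=4\nu_m$. So $\nu_k=2\cdot4^j>k^2/18$ for $3\cdot2^j\le k<6\cdot2^j$. ∎

## 6. Proof of Theorem A

Throughout, $k=\lfloor d/2\rfloor$, $e=2k$ and $R=e(e-2)$. We use the identity
$$T(e+1)-T(e)=2(e-2)(e^2+2e-1). \tag{5}$$

### 6.1. Curves with many real bitangents

**Proposition 7.** For $d\ge6$ there are connected generic real forms $P_0,P_1$ of degree $d$ with
$$t(P_0)\le T(d)-\tfrac19k^2(R-2),\qquad t(P_1)\ge T(d)-\tfrac72d^2\log_2d .$$

*Proof.* Take the family of Proposition 6 and put $F_\theta=B_\theta^\sharp$. By Lemma 3, the number of non-real bitangents of $F_1$ is
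$$8D_k\le14k^2\log_2(k/2)\le\tfrac72d^2\log_2d-7d^2. \tag{6}$$
For $F_0$, exactly $4\nu_k$ of the $s_j$ are non-real. Each lies in $R-2$ pairs that are not conjugation-invariant. So $F_0$ has at least $2\nu_k(R-2)>k^2(R-2)/9$ non-real bitangents. For even $d$ we take $P_\theta=F_\theta$.

Let $d$ be odd. Work in the affine $(s,v)$-plane, and put $L=v-1$. This line meets the conic transversally at $s=\pm1$. For small $\varepsilon$ it therefore meets $F_\theta$ in $e$ distinct real points. These are the nodes of $LF_\theta$.

At a node near $s=\pm1$, the quadratic part of $LF_\theta$ has the form
$$c\,\dot v\,(\dot v-m\dot s),\qquad c\neq0,\quad m\approx\pm2,$$
where $\dot s,\dot v$ are the coordinates centred at the node. Let $G_\theta(s)$ be the polynomial of degree less than $e$ that equals the sign of $c$ at each node. For small $\delta>0$, the curves $LF_\theta+\delta G_\theta$ are non-singular. Let $P_0,P_1$ be sufficiently small generic real perturbations of the two ends of this path.

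By Lemma 3, the ordinary pairs of $F_0$ and $F_1$ lie off $L$, so they persist. This proves the bound for $P_0$.

For $\theta=1$ we find further real pairs. Fix a node $(s_*,w_*)$, with $s_*\approx\pm1$, and a fold $(s_j,w_j)$. Add to the system (3) the condition
$$(s_*-a)(s_*-b)=\varepsilon w_*$$
that the line pass through the node. At $\varepsilon=0$ there is the non-degenerate real solution $(a,b,w)=(s_j,\pm1,w_j)$. So a real line $\ell$ through the node is simply tangent to $F_1$ at a real point $p$ near the fold.

The slope of $\ell$ is close to $s_j\pm1$. On the direction vector of $\ell$ with $\dot s=1$, the product $\dot v(\dot v-m\dot s)$ is therefore close to $s_j^2-1>0$. This is the sign condition of Lemma 2, in affine coordinates centred at the node with $\ell$ as first axis.

Since $p$ is neither a flex nor the node, the tangents of $LF_1+\delta G_1$ near $p$ are parametrized by their intercept on the second axis. They thus form a family as in Lemma 2, which yields two real ordinary pairs.

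Altogether we obtain $2eR$ new real ordinary pairs. By (5), the number of non-real bitangents of $P_1$ is at most
$$8D_k+T(e+1)-T(e)-2eR=8D_k+2(e-2)(2e-1)<8D_k+4d^2 .$$
Now (6) gives the bound for $P_1$. ∎

This proves Theorem A(1). The recursion itself gives better values than the closed bound. For example, $D_6\le26$, $D_{12}\le194$, $D_{24}\le1172$ and $D_{48}\le6344$. In degrees $24$ and $96$ we obtain at most $1552$ and $50752$ non-real bitangents, against $1760$ and $138368$ in [BBG].

### 6.2. Curves with few real bitangents

**Proposition 8.** For $d\ge4$ there are connected generic real forms $P_0',P_1'$ of degree $d$ with
$$t(P_0')=\mu(d),\qquad t(P_1')\ge T(d)-10kR .$$

*Proof.* Let $g(x)$ be monic of degree $k$ with $k$ distinct real roots. Let $n$ be the odd number among $k-1$ and $k$. Choose monic real polynomials $h_0,h_1$ of degree $n$, each with $n-1$ distinct critical values, such that $h_0$ has no real critical point and $h_1$ has only real ones. Put $h_\theta=(1-\theta)h_0+\theta h_1$. For $0<b\ll a\ll1$, define
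$$B_\theta=f_\theta(y)-g(x),\qquad f_\theta(y)=\begin{cases}a\,h_\theta(y)&k\text{ odd},\\ a\,h_\theta(y)(1+by)&k\text{ even}.\end{cases}$$

The critical points of $x$ on $B_\theta$ are given by $f_\theta'(y)=0$ and $g(x)=f_\theta(y)$. The polynomial $f_\theta$ has $n-1$ small critical values, counted with multiplicity. They are regular values of $g$, and the real ones have $k$ real preimages. For even $k$ there is one more critical value, which tends to $-\infty$ as $b\to0$. It is a regular value of $g$ with no real preimage.

So $(B_\theta)$ is a family, $B_0$ has no real fold, and $\nu(B_1)\le k$. Put $F_\theta=B_\theta^\sharp$. Lemma 3 gives:

* $F_0$ has exactly $R/2=\mu(e)$ real bitangents, all with non-real points of contact;
* $F_1$ has at most $4kR+2(k-2)R$ non-real bitangents.

This settles the case of even $d$.

Let $d$ be odd, and use the coordinates $[X:Y:Z]$ of Lemma 4. The line $X=0$ meets the conic at $s=\pm\sqrt{-1}$, so it misses the real locus of every $F_\theta$. Write $F_0(0,Y,Z)=q(Y,Z)\,F'(Y,Z)$, with $q$ a definite real quadratic form, and put
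$$C_\theta=XF_\theta+\delta\,Y^3F' .$$
For small $\delta>0$ these curves have no real singular point. Let $P_0',P_1'$ be sufficiently small generic real perturbations of $C_0,C_1$.

The ordinary pairs of $F_1$ lie off the line $X=0$, so they persist. By (5), $T(e+1)-T(e)<(4k+4)R$. Hence $P_1'$ has at most $10kR$ non-real bitangents.

For small $\delta$, we claim that $C_0$ has the following property:

$(*)$ No real line cuts on the curve a divisor $\ge2p+2p'$ with $p,p'$ real, possibly equal.

The curve $F_0$ has this property. By compactness, it also holds on $C_0$ for points $p,p'$ of the ovals. The pseudoline of $C_0$ is parametrized by $[\delta u_\delta(\vartheta):\cos\vartheta:\sin\vartheta]$, where
$$u_\delta\longrightarrow u_0=-\cos^3\vartheta\,/\,q(\cos\vartheta,\sin\vartheta)\quad\text{in }C^\infty\text{ as }\delta\to0 .$$
Its tangents have the form $X=\delta(\lambda_1Y+\lambda_2Z)$ with $\lambda_1,\lambda_2$ bounded, so they miss the ovals.

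If $(*)$ failed on the pseudoline for a sequence $\delta\to0$, some function $u_0-\lambda_1\cos\vartheta-\lambda_2\sin\vartheta$ would have four zeros modulo $\pi$, counted with multiplicity. This is impossible, because its product with $q$ is a non-zero cubic form. The claim follows.

Property $(*)$ is open, so it holds for $P_0'$. Klein's formula and Möbius' theorem now give
$$t(P_0')=t_0(P_0')\le\tfrac12\big(d(d-2)-3\big)=\mu(d).$$
The reverse inequality was proved in §2.3. ∎

This completes the proof of Theorem A(2).

### 6.3. The intermediate values

Let $d\ge200$, so that $k\ge100$. Then $k^2(R-2)/9\ge10kR$, and hence $t(P_0)\le t(P_1')$.

By Lemma 1, every even integer between $t(P_0')=\mu(d)$ and $t(P_1')$ is attained, and so is every even integer between $t(P_0)$ and $t(P_1)$. Together these two ranges cover $[\mu(d),t(P_1)]$. Since $t(P_1)\ge T(d)-\frac72d^2\log_2d$, this proves Theorem A(3). ∎
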